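# Motivic counting of Campana curves on finite quotients of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, we determine the asymptotic class of the moduli space of Campana curves, of any genus and outside an explicit thin set, on every projective orbifold with a toric finite étale cover. The normalised class approaches a periodic function of the degree, given by a convergent sum over twists, and the dimension of the error decreases linearly. For toric orbifolds we prove the formula over every field, with optimal exponents. This corrects a theorem of Faisant: the limit asserted there exists only when all multiplicities equal one.

## Introduction

Let $C$ be a smooth projective geometrically irreducible curve of genus $g$ over a field $k$, with a $k$-divisor $D_1$ of degree one. Faisant [Fai2] studied morphisms from $C$ to a smooth split projective toric variety that meet each boundary divisor with at least a prescribed multiplicity. His main theorem states that the normalised class of their moduli space tends to a motivic Euler product.

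We prove two results. Theorem 1 solves the counting problem for all finite quotients of toric orbifolds. For these the boundary need not be torus-invariant, and the orbifold fundamental group can be any finite group. Theorem 2 returns to the toric case, in every characteristic, and shows that the statement of [Fai2] has to be modified.

### Virtually toric orbifolds

Assume that $k$ has characteristic zero. A *virtually toric orbifold* is a quotient stack $\mathcal X=[V^\circ/H]$, where:

- $H$ is a linear algebraic group whose identity component $H^\circ$ is a split torus;
- $V$ is a representation of $H$, and $V^\circ\subset V$ is an invariant open subset whose complement has codimension at least two;
- the action on $V^\circ$ is proper and generically free, and $X=V^\circ/H$ is projective.

We put $n=\dim X$, $v=\dim V$, $\rho=\dim H=v-n$ and $\mathfrak h=\operatorname{Lie}H$. We fix any dense open subset $U\subset X$ over which $V^\circ\to X$ is an $H$-torsor.

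There are two main sources of examples.

1. Let $X$ be smooth, split, projective and toric, with multiplicities $m_i$ on its boundary divisors $\mathcal D_i$, $i\in I$. Take for $V^\circ$ and $H$ the inverse images of the universal torsor and of the Néron–Severi torus under $(z_i)\mapsto(z_i^{m_i})$.
2. Let $Y$ be smooth, split, projective and toric, and let $\Gamma\subset\operatorname{Aut}(Y)$ be any finite subgroup scheme. The lifts of $\Gamma$ to the universal torsor form an extension $H$ of $\Gamma$ by the Néron–Severi torus. Let $\mathfrak m$ be the homogeneous maximal ideal of the Cox ring. An $H$-stable complement of $\mathfrak m^2$ in $\mathfrak m$ linearises the action, so $[Y/\Gamma]$ is virtually toric.

The second family contains all quotients $\mathbf P^n/\Gamma$ and all symmetric powers of such $Y$. By Klein's invariants, it contains $\mathbf P^1$ with multiplicities $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ at $0,1,\infty$. Hence every split log Fano orbifold curve is virtually toric. So is $\mathbf P^2$ with multiplicity two along four general lines, which is a quotient of a quadric surface.

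### Campana curves

Let $f:C\to X$ be a morphism meeting $U$, over an algebraically closed field $K$. We call $f$ a *Campana curve* if at each point of $C$, with local parameter $t$, it has a lift $w\in V^\circ(K[[t^{1/N}]])$, for some $N$, such that
$$w\equiv w(0)\pmod t .$$
If $\mathcal X$ is the root stack of a normal crossings pair $(X,\sum(1-1/m_i)\mathcal D_i)$, this is the usual condition: each local intersection number with $\mathcal D_i$ is zero or at least $m_i$ (Remark 2.3).

Let $\overline\Gamma$ be the finite group through which $H$ acts on the characters of $H^\circ$. A curve meeting $U$ determines a branched $\overline\Gamma$-cover of $C$. We call the curve *full* if this cover is geometrically connected. The other curves form a thin set, whose removal is necessary in general (Example 5.3). If $H^\circ$ is central in $H$, as for toric orbifolds, orbifold curves and $\mathbf P^n/\Gamma$, then every curve is full.

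### The motivic Batyrev–Manin–Peyre principle

Let $\Lambda$ be the lattice of central cocharacters of $H$. The characters of $H$ span $\operatorname{Pic}(X)_{\mathbf Q}$, which is dual to $\Lambda_{\mathbf Q}$. Degrees of curves therefore lie in a lattice $\Lambda'\subset\Lambda_{\mathbf Q}$ containing $\Lambda$ with finite index. For $d\in\Lambda'$, set
$$\kappa(d)=\langle\det V,d\rangle=-K_{\mathcal X}\cdot d,\qquad \nu(d)=\kappa(d)+n(1-g),\qquad \ell(d)=\min_\chi\langle\chi,d\rangle ,$$
where $\chi$ runs over the weights of $H^\circ$ on $V$. Thus $\nu(d)$ is the expected dimension, and $\ell(d)$ measures the distance to the boundary of the dual of the effective cone.

Let $m$ be the largest order of an eigenvalue of an isotropy element acting on a tangent space of $\mathcal X$. Put
$$\theta=\frac1{m+1}\ \text{ if $H^\circ$ is central},\qquad \theta=\frac1{2m}\ \text{ otherwise}.$$
Let $\mathbf{Camp}^d\subset\mathbf{Hom}^d(C,X)_U$ be the constructible set of full Campana curves of degree $d$.

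**Theorem 1.** *Let $\mathcal X$ be a virtually toric orbifold in characteristic zero. There is a function $\tau$ on the finite group $\Lambda'/\Lambda$, given by (5.2), such that*
$$\dim\Big([\mathbf{Camp}^d]\,\mathbf L^{-\nu(d)}-\tau(d)\Big)\leqslant-\theta\,\ell(d)+(n+1)g+1$$
*whenever $\ell(d)\geqslant0$. Moreover, $\tau(d)\neq0$ if and only if $d+\Lambda$ contains the degree of a full curve over $\bar k$, Campana or not. Such degrees exist.*

### The toric case

Now let $k$ be any field. Let $X$ be smooth, split, projective and toric, with open orbit $U$ and multiplicities $m_i\geqslant1$. Define $\mathbf{Camp}^d$ by the usual tangency conditions. For $d\in\operatorname{Pic}(X)^\vee$, write $d_i=d\cdot\mathcal D_i$, so that $\nu(d)=\sum d_i/m_i+n(1-g)$. Put $\theta_i=1$ if $m_i=1$, and $\theta_i=1/(m_i(m_i+1))$ otherwise.

**Theorem 2.**

1. *There are a constant $c$ and a function $\tau$ of the residues $(d_i\bmod m_i)_i$, given by (6.3), such that, whenever all $d_i\geqslant0$,*
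$$\dim\Big([\mathbf{Camp}^d]\,\mathbf L^{-\nu(d)}-\tau(d)\Big)\leqslant-\min_i\theta_id_i+c .$$
2. *The dimension of $\tau(d)$ is zero if $m_i\mid d_i$ for all $i$, and negative otherwise. The normalised class has a limit as $\min d_i\to\infty$ if and only if all $m_i=1$.*
3. *For every $m\geqslant2$, neither the exponent $1/(m(m+1))$ in (1) nor the exponent $1/(m+1)$ in Theorem 1 can be increased.*

Part (2) contradicts [Fai2, Theorem 2] as stated; Remark 6.1 explains the discrepancy. We do not claim that the exponent $1/(2m)$ is optimal. Theorem 1 does not extend verbatim to positive characteristic (Example 5.4).

### Ingredients of the proof

A curve on $X$ corresponds to a section of a vector bundle attached to a *twist*, which is an $H$-torsor on an orbifold structure on $C$. Each twist has an *age*, which measures its ramification. When the age is small, a sieve counts the sections.

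When the age is large, Riemann–Roch no longer controls the sections, and we bound the family of curves directly. The Campana condition ensures that moving a ramification point creates no pole in the orbifold tangent bundle (Proposition 4.1).

### Relation to other works

*Motivic counting.* Bourqui [Bou] treated rational curves on toric varieties, and the general principle is formulated in [Fai1]. Recent results without tangency conditions are [BF] and [BFG]. The closest earlier work is [Fai2], whose parametrisation and Möbius inversion we follow in Section 6.

*Campana points.* The arithmetic conjectures are in [PSTV] and [CLTT], and the toric case over number fields is in [PS] and [SS]. Chen, Lehmann and Tanimoto [CLT] count Campana rational curves on toric varieties over finite fields. Their constant involves characters, and they point out that these are not visible in [Fai2].

Constants given by sums over twists appear in the conjecture of Browning and Van Valckenborgh on three squareful numbers [BVV] (see [HB] for upper bounds), and in Shute's theorem on four [Shu]. Descent along Klein's covers was used for Fermat equations by Beukers [Beu].

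*Methods.* Describing maps to a quotient stack by torsors on orbifold curves is standard [AV, CCK]. The age enters Manin's conjecture for stacks in [DY]. The differential form of the Campana condition goes back to [Cam]; see [KR] for singular pairs. Our sieve is a version of those in [VW] and [BH].

### Organisation of the paper

Section 1 collects the motivic tools, and Section 2 studies the Campana condition on an arc. Section 3 gives the parametrisation, and Section 4 bounds the curves of large age. Theorems 1 and 2 are proved in Sections 5 and 6.

### Convention

Conditions on curves and torsors are tested at geometric points. In Sections 2 to 5 the characteristic is zero, except in Example 5.4.

## 1. Rings of varieties and Möbius functions

### 1.1. The completed ring

Let $\widehat{\mathscr M}$ be obtained from $K_0\mathbf{Var}_k$ by adjoining $\mathbf L^{\pm1/N}$, for $N$ sufficiently divisible, and completing with respect to dimension. In positive characteristic we first identify universally homeomorphic varieties, as in [Fai2]. We write $\dim a\leqslant x$ if $a$ lies in the closed subgroup generated by the classes $[Y]\mathbf L^j$ with $\dim Y+j\leqslant x$.

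We use the following standard facts.

**(a)** A stack of finite type with affine stabilisers is stratified by quotients $[Y/\mathrm{GL}_N]$ [Kre, §3.5]. It therefore has a class in $\widehat{\mathscr M}$, of dimension at most that of the stack [Eke]. This class is additive for constructible partitions. Passing to a torsor under a vector bundle of rank $j$ multiplies it by $\mathbf L^j$.

**(b)** In characteristic zero, a morphism of algebraic spaces of finite type that is bijective on geometric points is a piecewise isomorphism.

**(c)** The virtual Poincaré polynomial [CNS, Chap. 2] extends continuously to $\widehat{\mathscr M}$. For a non-empty variety $Y$ it has degree $2\dim Y$, and its leading coefficient counts the geometric components of maximal dimension. By (a), leading terms of classes of non-empty stacks cannot cancel in a sum.

For a motivic function $\varphi=\sum n_i[Y_i\to S]$ and a morphism $S'\to S$, we write $\int_{S'}\varphi=\sum n_i[Y_i\times_SS']$.

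### 1.2. The Möbius function of the curve

On the scheme of reduced effective divisors of $C$, define
$$\mu(D)=\sum_{j\geqslant0}(-1)^j\,\big[\{(D^1,\dots,D^j): D^i>0,\ D^1+\dots+D^j=D\}\big].$$
In each degree this is a signed sum of finite étale covers. It satisfies
$$\sum_{D'\leqslant D}\mu(D')=\mathbf 1_{D=0}.\tag{1.1}$$
Indeed, a sequence with sum $D'<D$ cancels against the sequence obtained by appending $D-D'$.

### 1.3. Motivic Euler products

Let $F=1+\sum_{\mathbf n\neq0}c_{\mathbf n}\mathbf t^{\mathbf n}$, with $\mathbf n\in\mathbf N^I$ and $c_{\mathbf n}\in\mathbf Z[\mathbf L^{-1}]$. The coefficients of Bilu's product $\prod_{p\in C}F$ form a motivic function on $I$-tuples of effective divisors. In Section 6 we use the following properties ([Bil, Chap. 3], [BH, §6]).

- This function is supported on the tuples whose non-zero multiplicity vectors $\mathbf n(p)$ all satisfy $c_{\mathbf n(p)}\neq0$. Its relative dimension there is at most $\sum_p\dim c_{\mathbf n(p)}$.
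- If all $c_{\mathbf n}\in\{0,1\}$, it is the indicator function of that set.
- Products of local factors correspond to convolution for the addition of divisors.

## 2. Arcs on virtually toric orbifolds

Let $K$ be algebraically closed and let $u^r=t$. A representation of $\mu_r$ splits as $W=\bigoplus_{0\leqslant j<r}W_j$, where $\zeta$ acts on $W_j$ by $\zeta^j$. Its *exponents* are the numbers $j/r$, with multiplicity $\dim W_j$. Their sum is $\operatorname{age}(W)$.

Let $\gamma:\mu_r\to H_K$ be a homomorphism fixing a point $w_0\in V^\circ$. Then $V$ and $\mathfrak h$ are representations of $\mu_r$, and $\xi\mapsto\xi w_0$ is an equivariant injection $\mathfrak h\to V$. Choose a stable complement $T$, which is a tangent space of $\mathcal X$. The map
$$(\xi,z)\longmapsto\exp(\xi)(w_0+z)\tag{2.1}$$
identifies equivariantly the formal neighbourhoods of $0\in\mathfrak h\oplus T$ and of $w_0\in V$.

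Put $\alpha(\gamma)=\operatorname{age}(T)=\operatorname{age}(V)-\operatorname{age}(\mathfrak h)$, and let $a(\gamma)$ be the largest exponent of $V$.

**Lemma 2.1.** *If $\gamma$ is non-trivial, then $T\neq T_0$, $\alpha(\gamma)\geqslant1/m$, and $1+a(\gamma)\leqslant\alpha(\gamma)/\theta$.*

*Proof.* If $T=T_0$, every point of the dense set $H(w_0+T)$ has a non-trivial stabiliser, contrary to generic freeness. So $T$ has a non-zero exponent, which is at least $1/m$.

In general, $1+a(\gamma)<2\leqslant2m\,\alpha(\gamma)$. If $H^\circ$ is central, $V$ and $T$ have the same non-zero exponents. Then $1+a(\gamma)\leqslant m\,\alpha(\gamma)+\alpha(\gamma)$. ∎

Consider the free $K[[t]]$-module of rank $v$
$$E_\gamma=\{w\in V[[u]]: w(\zeta u)=\gamma(\zeta)w(u)\}=\bigoplus_{0\leqslant j<r}u^jV_j[[t]].$$
Let $\Omega_\gamma\subset E_\gamma/tE_\gamma$ be the constructible subset defined by
$$w(0)\in V^\circ,\qquad \frac{dw}{du}\in\mathfrak h[[u]]\,w+u^{r-1}V[[u]].\tag{2.2}$$
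The second condition says that the differential of $\operatorname{Spec}K[[u]]\to\mathcal X$ vanishes to order at least $r-1$. It is therefore independent of the coordinate $u$, and unchanged when $w$ is multiplied by an element of $H(K[[u]])$.

**Lemma 2.2.** *Let $w\in E_\gamma$ satisfy $w(0)\in V^\circ$ and lie generically over $U$. Its image in $X$ satisfies the Campana condition if and only if $w\bmod t\in\Omega_\gamma$. The set $\Omega_\gamma$ is non-empty, and $\dim\Omega_\gamma\leqslant v-1$ if $\gamma$ is non-trivial.*

*Proof.* Put $w_0=w(0)$ and write $w=\exp(\xi)(w_0+z)$ by (2.1). The series $\xi$ and $z$ are equivariant and have no constant term. In these coordinates, (2.2) says that $u^{r-1}$ divides $dz/du$, that is, $z\equiv0\bmod t$. If this holds, then $w_0+z$ is a lift of the required kind.

Conversely, let $w'$ be a lift over $K[[t^{1/N}]]$ that is constant modulo $t$. We may assume $r\mid N$. Since $V^\circ$ is a torsor over $U$, we have $w'=hw$ with $h\in H(K((t^{1/N})))$, and $h$ is integral because the action is proper. Replacing $w'$ by $h(0)^{-1}w'$, we may write $h=\exp(\eta)$. Then $w'=\exp(\xi+\eta)(w_0+z)$, and $w'\equiv w_0$ forces $z\equiv0\bmod t$.

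The first paragraph also shows that $\Omega_\gamma$ consists of the elements $\exp(\xi)w_0$, with $w_0\in V_0\cap V^\circ$ and $\xi\in\bigoplus_{0<j<r}u^j\mathfrak h_j$. Its dimension is at most
$$\dim V_0+\dim\mathfrak h-\dim\mathfrak h_0=v-\dim(T/T_0),$$
and Lemma 2.1 applies. ∎

**Remark 2.3.** Condition (2.2) can be tested in any étale chart of $\mathcal X$, where it says that the arc is constant modulo $t$. For the root stack of a normal crossings pair, the charts are $x_i=z_i^{m_i}$. If $x_i$ vanishes at the point, the condition reads $\operatorname{ord}_tx_i\geqslant m_i$. The remaining coordinates are power series in $t$ and impose no condition.

## 3. Parametrisation of curves by twists

### 3.1. Twists

Fix a multiple $r$ of the orders of all stabilisers in $V^\circ$. For a reduced effective divisor $B$ on $C$, let $\pi:\mathcal C_B\to C$ be the stack of $r$-th roots of $B$.

Let $P$ be an $H$-torsor on $\mathcal C_B$. Since $H$ is smooth and $\mu_r$ is linearly reductive, $P$ is given formally near $p\in B$ by a homomorphism $\gamma_p:\mu_r\to H$, unique up to conjugacy.

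**Definition 3.1.** A *twist* is a pair $(B,P)$ such that every $\gamma_p$ is non-trivial and fixes a point of $V^\circ$. Its *degree* $d\in\Lambda_{\mathbf Q}$ is defined by $\deg P(\chi)=\langle\chi,d\rangle$ for the characters $\chi$ of $H$. Its *age* is $\alpha=\sum_{p\in B}\alpha(\gamma_p)$. It is *full* if the associated $\overline\Gamma$-torsor is connected.

We write $e=\deg B$, so that $e\leqslant m\alpha$ by Lemma 2.1. Let $\operatorname{age}_V$ and $\operatorname{age}_{\mathfrak h}$ be the sums over $p\in B$ of the ages of $V$ and of $\mathfrak h$. Put
$$\mathcal V=P\times^HV,\qquad E=\pi_*\mathcal V .$$
Then $E$ is a vector bundle on $C$, with completion $E_{\gamma_p}$ at $p\in B$. Its formation commutes with base change. The local description gives
$$\chi(E)=\kappa(d)-\operatorname{age}_V+v(1-g),\qquad \chi(\pi_*\operatorname{ad}P)=-\operatorname{age}_{\mathfrak h}+\rho(1-g).\tag{3.1}$$

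Over $C\setminus B$, let $R\subset R'\subset E$ be the closed subsets associated with $V\setminus V^\circ$ and with the complement in $V$ of the inverse image of $U$. Their fibres have codimension at least two and at least one, respectively. For $p\in B$, put $\Omega_p=\Omega_{\gamma_p}\subset E|_p$.

**Lemma 3.2.** *Let $(B,P)$ be a full twist of degree $d$ and age $\alpha$.*

1. *There is a finite cover $q:C'\to\mathcal C_B$ by a smooth connected curve such that $q^*\mathcal V$ is a sum of line bundles of degree at least $\ell(d)\deg q$.*
2. *If $D$ is effective and $\deg D\leqslant\ell(d)-\alpha/\theta-2g$, then $H^1(C,E(-B-D))=0$.*

*Proof.* (1) Let $\mathcal C'$ be a connected component of the finite étale cover $P/H^\circ\to\mathcal C_B$. Over it, $P$ reduces to an $H^\circ$-torsor $P^\circ$. Consider the linear form
$$\chi\longmapsto\deg P^\circ(\chi)/\deg(\mathcal C'/\mathcal C_B)$$
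on characters of $H^\circ$. It is invariant under the Galois group of $\mathcal C'$, which maps onto $\overline\Gamma$ by fullness. So it belongs to $\Lambda_{\mathbf Q}$. It agrees with $d$ on characters of $H$, and hence equals $d$.

The pull-back of $\mathcal V$ to $\mathcal C'$ is a sum of line bundles $P^\circ(\chi)$, with $\chi$ a weight of $V$. It remains to cover $\mathcal C'$ by a smooth connected curve.

(2) By the local description, $\pi^*E$ contains $\mathcal V(-\sum_pa(\gamma_p)p)$ as a subsheaf of full rank. After pulling back to $C'$, we see that every quotient line bundle of $E$ has degree at least $\ell(d)-\sum_pa(\gamma_p)$.

If $H^1(E(-B-D))\neq0$, Serre duality gives a non-zero map $E\to\omega_C(B+D)$. By Lemma 2.1,
$$\deg D\geqslant\ell(d)-\sum_{p\in B}(1+a(\gamma_p))-2g+2\geqslant\ell(d)-\alpha/\theta-2g+2 .\qquad∎$$

### 3.2. The parametrisation

The stacks $\mathcal C_B$ form a smooth proper family over the scheme of reduced divisors of degree $e$. For a proper flat family, the stack of morphisms to $BH$ is algebraic and locally of finite type, with affine stabilisers [HR, Theorem 1.2]. Here it is smooth of relative dimension $-\chi(\operatorname{ad}P)$, because $H^2(\mathcal C_B,\operatorname{ad}P)=0$.

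The conjugacy classes of the $\gamma_p$, the degree and fullness are locally constant. So full twists of degree $d$ form an algebraic stack $\mathfrak M_d$. By (3.1), each connected component $\mathfrak M$ satisfies
$$\dim\mathfrak M+\chi(E)=\nu(d)+e-\alpha.\tag{3.2}$$

Let $\mathfrak N_d$ be the stack of triples $(B,P,w)$, where $(B,P)$ is any twist of degree $d$ and $w\in H^0(C,E)=H^0(\mathcal C_B,\mathcal V)$ takes values in $V^\circ$ and lies generically over $U$.

**Proposition 3.3.** *The stack $\mathfrak N_d$ is an algebraic space of finite type, and $\mathfrak N_d\to\mathbf{Hom}^d(C,X)_U$ is a piecewise isomorphism. Under it, $\mathbf{Camp}^d$ corresponds to the constructible set of full twists together with a section $w\in H^0(C,E)$ such that*
$$w|_p\in\Omega_p\ \ (p\in B),\qquad w|_p\notin R_p\ \ (p\notin B),\qquad w\not\subset R'.\tag{3.3}$$

*Proof.* A pair $(P,w)$ is a morphism $\mathcal C_B\to\mathcal X$. It has no non-trivial automorphisms, since it lies generically over $U$.

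Conversely, let $f:C\to X$ meet $U$. We use the valuative criterion for proper tame stacks [BV]: the generic point of $f$ extends uniquely to a representable morphism from a unique root stack of $C$ to $\mathcal X$. The orders of the roots divide $r$. Taking for $B$ the set where they exceed one, we obtain the unique triple above $f$. So the map is bijective on geometric points.

By Chevalley's theorem and Noetherian induction, finitely many quasi-compact open subsets of $\mathfrak N_d$ have images covering $\mathbf{Hom}^d(C,X)_U$. By injectivity, they cover $\mathfrak N_d$. Now apply §1.1(b).

The description (3.3) follows from Lemma 2.2, the Campana condition being automatic outside $B$. It is constructible, because (2.2) is an algebraic condition in any local trivialisation of a family of twists. ∎

For $\delta\in\Lambda$, tensoring $P$ with the central torsor $\delta_*\mathcal O(D_1)$ gives an age-preserving isomorphism
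$$\mathfrak M_d\simeq\mathfrak M_{d+\delta}.\tag{3.4}$$

**Proposition 3.4.** *The part of $\mathfrak M_d$ of given age $\alpha$ is of finite type. If $\ell(d)\geqslant\alpha/\theta+2g+1$, each of its geometric points comes from $\mathfrak N_d$.*

*Proof.* Under this inequality, $E$ is globally generated by Lemma 3.2. A general section avoids $R$, is not contained in $R'$, and has $w(0)\in V^\circ$ at each point of $B$. This proves the second assertion. The first follows in this range, since $\mathfrak N_d$ is of finite type.

Since $V^\circ/H^\circ$ is proper, we have $k[V]^{H^\circ}=k$. So the weights of $V$ lie in an open half-space. Averaging over $\overline\Gamma$ gives $\delta\in\Lambda$ with $\ell(\delta)>0$. The general case follows from (3.4), applied to a large multiple of $\delta$. ∎

## 4. Campana curves of large age

**Proposition 4.1.** *Assume $\ell(d)\geqslant0$. The curves in $\mathbf{Camp}^d$ whose twist has age $\alpha$ form a set of dimension at most*
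$$\kappa(d)-\min(\alpha,\ell(d))+n .$$

*Proof.* We may assume $k$ algebraically closed. By Proposition 3.3, this set is a finite union of smooth locally closed subvarieties $Z\subset\mathbf{Hom}^d(C,X)$, each carrying a family of triples $(B,P,w)$. Thus $B\subset C\times Z$ is étale over $Z$, and we have a morphism $F:\mathcal C\to\mathcal X$, where $\mathcal C$ is the stack of $r$-th roots of $B$.

*Step 1: tangent vectors to $Z$ have no poles.* Let $\partial$ be a local vector field on $Z$, and let $\tilde\partial$ be its horizontal lift to $C\times Z$. Then $dF(\tilde\partial)$ is a section of $F^*T_{\mathcal X}$ away from $B$.

Étale locally, write $B=\{t=b(s)\}$ with $s\in Z$, and put $u^r=t-b(s)$. In the coordinates $(u,s)$,
$$\tilde\partial=\partial-\frac{\partial b}{r\,u^{r-1}}\,\frac{\partial}{\partial u}.$$
Every curve of the family is Campana. By Lemma 2.2, $dF(\partial/\partial u)$ vanishes to order at least $r-1$ at $u=0$ on every fibre. Since $Z$ is reduced, it is divisible by $u^{r-1}$. Hence $dF(\tilde\partial)$ is regular on $\mathcal C$.

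Fix $s\in Z$ and put $\mathcal T=\pi_*F_s^*T_{\mathcal X}$. We have obtained a linear map
$$T_sZ\longrightarrow H^0(C,\mathcal T).$$
It is injective, because a first-order deformation of a morphism $C\to X$ is determined at the generic point of $C$.

*Step 2: bounding the sections.* The bundle $F_s^*T_{\mathcal X}=\mathcal V/\operatorname{ad}P$ has rank $n$ and degree $\kappa(d)$. Hence $\deg\mathcal T=\kappa(d)-\alpha$.

Let $\mathcal T'\subset\mathcal T$ be the subsheaf generated by the global sections, and let $j$ be its rank. It contains $\mathcal O_C^j$ with torsion quotient, so
$$h^0(\mathcal T)=h^0(\mathcal T')\leqslant\deg\mathcal T'+j .$$
If $j=n$, then $\deg\mathcal T'\leqslant\kappa(d)-\alpha$.

If $j<n$, take $q$ as in Lemma 3.2(1). Let $Q$ be the quotient of $q^*F_s^*T_{\mathcal X}$ by the saturation of $q^*\pi^*\mathcal T'$. This is a non-zero locally free quotient of $q^*\mathcal V$. So $\det Q$ receives a non-zero map from a product of $n-j$ line bundles, each of degree at least $\ell(d)\deg q$. Therefore $\deg Q\geqslant\ell(d)\deg q$, and $\deg\mathcal T'\leqslant\kappa(d)-\ell(d)$. ∎

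## 5. Campana curves on virtually toric orbifolds

### 5.1. The constant

Let $\mathfrak M$ be a connected component of $\mathfrak M_d$. For $j\geqslant0$, let $\mathfrak M[j]$ parametrise the following data:

- a twist $(B,P)$ in $\mathfrak M$;
- a reduced divisor $D\subset C\setminus B$ of degree $j$;
- an element of $H^0(E|_{B+D})$ lying in $\Omega_p$ for $p\in B$ and in $R_p$ for $p\in D$.

Put
$$\sigma_j(\mathfrak M)=\mathbf L^{\chi(E)-v(e+j)}\int_{\mathfrak M[j]}\mu(D).$$
The fibres of $\mathfrak M[0]\to\mathfrak M$ have dimension at most $(v-1)e$, by Lemma 2.2. Those of $\mathfrak M[j]\to\mathfrak M[0]$ have dimension at most $j+(v-2)j$. Hence (3.2) gives
$$\dim\sigma_j(\mathfrak M)\leqslant\nu(d)-\alpha-j.\tag{5.1}$$
Ages lie in $\frac1r\mathbf N$, and there are finitely many components of each age by Proposition 3.4. So the series
$$\tau(d)=\mathbf L^{-\nu(d)}\sum_{\mathfrak M}\sum_{j\geqslant0}\sigma_j(\mathfrak M)\tag{5.2}$$
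converges. In Euler product notation, it reads
$$\tau(d)=\mathbf L^{\rho(1-g)}\int_{\mathfrak M_d}\mathbf L^{-\operatorname{age}_V}\prod_{p\in B}\frac{[\Omega_p]}{\mathbf L^{v}}\prod_{p\notin B}\Big(1-\frac{[R_p]}{\mathbf L^v}\Big).$$
For a smooth toric variety with no orbifold structure, $B$ is empty and this is the usual motivic Tamagawa number.

**Lemma 5.1.** *The element $\tau(d)$ depends only on $d\bmod\Lambda$. It is non-zero if and only if $\mathfrak M_d\neq\varnothing$.*

*Proof.* The restriction of $\mathcal O(D_1)$ to the finite scheme $B+D$ is trivial Zariski locally on the space of pairs $(B,D)$. So (3.4) lifts to piecewise isomorphisms between the stacks $\mathfrak M[j]$, preserving $D$. The exponent $\chi(E)-\nu(d)$ is unchanged by (3.1). This proves periodicity.

Each $\sigma_0(\mathfrak M)$ is a power of $\mathbf L$ times the class of a non-empty stack. The fibre estimate above gives $\dim\sigma_j(\mathfrak M)\leqslant\dim\sigma_0(\mathfrak M)-j$. So the terms of largest dimension in (5.2) have $j=0$, and they do not cancel by §1.1(c). ∎

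### 5.2. The sieve

**Proposition 5.2.** *Let $\mathfrak M$ have age $\alpha$, and suppose that $\lambda=\lfloor\ell(d)-\alpha/\theta\rfloor-2g$ is at least $1$. Let $\mathbf{Camp}_{\mathfrak M}$ be the part of $\mathbf{Camp}^d$ above $\mathfrak M$. Then*
$$\dim\Big([\mathbf{Camp}_{\mathfrak M}]-\sum_{j\geqslant0}\sigma_j(\mathfrak M)\Big)\leqslant\nu(d)-\alpha-\lambda/2 .$$

*Proof.* By Lemma 3.2, the spaces $H^0(E)$ form a vector bundle of rank $\chi(E)$ on $\mathfrak M$. Moreover, $H^0(E)\to H^0(E|_{B+D})$ is surjective when $\deg D\leqslant\lambda$.

Let $A$ be the constructible subset of this bundle where $w|_p\in\Omega_p$ for all $p\in B$. Let $I_j$ consist of the pairs $(w,D)$, where $w\in A$, the divisor $D\subset C\setminus B$ is reduced of degree $j$, and $w|_p\in R_p$ for $p\in D$.

For $j\leqslant\lambda$, the map $I_j\to\mathfrak M[j]$ is a torsor under a vector bundle of rank $\chi(E)-v(e+j)$. Therefore
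$$\int_{I_j}\mu(D)=\sigma_j(\mathfrak M),\qquad \dim I_j\leqslant\nu(d)-\alpha-j .$$

Put $j_0=\lfloor\lambda/2\rfloor$, so that $j_0+1\leqslant\lambda$. We compute $\sum_{j\leqslant j_0}\int_{I_j}\mu(D)$ over three constructible parts of $A$.

*Sections not contained in $R'$ that meet $R$ in at most $j_0$ points.* By (1.1) and (3.3), this part contributes exactly $[\mathbf{Camp}_{\mathfrak M}]$.

*Sections not contained in $R'$ that meet $R$ in more than $j_0$ points.* They lie in the image of $I_{j_0+1}$. Each meets $R$ in finitely many points, so every $I_j$ is quasi-finite over this part. The contribution has dimension at most $\nu(d)-\alpha-j_0-1$.

*Sections contained in $R'$.* For a fixed twist, evaluate at $B$ and at $\lambda$ further points. This shows that these sections have codimension at least $e+\lambda$ in $H^0(E)$. By (3.2), this part has dimension at most $\nu(d)-\alpha-\lambda$. The fibres of $I_j\to A$ have dimension at most $j\leqslant\lambda/2$. So the contribution has dimension at most $\nu(d)-\alpha-\lambda/2$.

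Finally, (5.1) bounds the terms $\sigma_j(\mathfrak M)$ with $j>j_0$. ∎

### 5.3. Proof of Theorem 1

Write $\ell=\ell(d)$ and put $\alpha_0=\theta(\ell-2g-1)$. Since $\theta\leqslant1/2$, we have $\alpha_0\geqslant\theta\ell-g-\frac12$. All dimensions below are taken after normalising by $\mathbf L^{-\nu(d)}$.

If $\alpha\leqslant\alpha_0$, then Proposition 5.2 applies. The error has dimension at most
$$-\alpha-\tfrac12(\ell-\alpha/\theta)+g+\tfrac12\leqslant-\alpha-\theta(\ell-\alpha/\theta)+g+\tfrac12=-\theta\ell+g+\tfrac12 .$$

If $\alpha>\alpha_0$, the corresponding terms of $\tau(d)$ have dimension at most $-\alpha_0$, by (5.1). By Proposition 4.1, the corresponding curves contribute in dimension at most
$$-\min(\alpha,\ell)+ng\leqslant-\theta\ell+(n+1)g+\tfrac12 .$$
This proves the estimate.

Lemma 5.1 gives periodicity. By Propositions 3.3 and 3.4 and by (3.4), the stack $\mathfrak M_d$ is non-empty exactly when $d+\Lambda$ contains the degree of a full curve. This gives the criterion for $\tau(d)\neq0$.

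To see that full curves exist, work over $\bar k$ and choose a connected branched $H/H^\circ$-cover of $C$. Twisting the rational variety $V^\circ/H^\circ$ by this cover gives a geometrically rational variety over $\bar k(C)$. Its rational points are dense, by [GHS] and [Kol, IV.6.10]. Any such point above $U$ defines a full curve. ∎

### 5.4. On the hypotheses

**Example 5.3.** Fullness cannot be dropped. Take $C=\mathbf P^1$ and $\mathcal X=[(\mathbf P^1\times\mathbf P^1)/\mathfrak S_2]$, which is $\mathbf P^2$ with multiplicity two along a conic.

The tangent bundle of $\mathbf P^1\times\mathbf P^1$ is globally generated. So the proof of Proposition 4.1, with $0$ in place of $\ell(d)$, bounds the dimension of the set of all Campana curves of degree $d$ by $2d+2$. Curves of bidegree $(a,d-a)$, for $0\leqslant a<d/2$, give disjoint irreducible families of that dimension. By §1.1(c), the normalised class does not converge along any sequence $d\to\infty$.

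**Example 5.4.** In characteristic three, take $C=X=\mathbf P^1$ with multiplicities $(2,2,2)$. Every non-constant morphism factoring through Frobenius satisfies the tangency conditions. For $3\mid d$, these morphisms form a family of dimension $2d/3+1$, whereas $\nu(d)=d/2+1$.

## 6. Campana curves on toric varieties over an arbitrary field

We use the notation of Theorem 2. Let $\Sigma$ be the fan, whose cones we view as subsets of $I$, and let $\rho=\operatorname{rk}\operatorname{Pic}(X)=|I|-n$. Write $|\mathbf e/\mathbf m|=\sum_ie_i/m_i$.

### 6.1. The Möbius function

Call $\mathbf n\in\mathbf N^I$ *admissible* if its support is a cone and $n_i\geqslant m_i$ on its support. Put
$$G(\mathbf t)=\prod_i(1-t_i^{m_i})\sum_{\mathbf n\text{ admissible}}\mathbf t^{\mathbf n}=\sum_{\sigma\in\Sigma}\ \prod_{i\in\sigma}(t_i^{m_i}+\dots+t_i^{2m_i-1})\prod_{i\notin\sigma}(1-t_i^{m_i}).$$
Every non-constant monomial $\mathbf t^{\mathbf n}$ of $G$ satisfies
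$$1\leqslant|\mathbf n/\mathbf m|-\theta_in_i\qquad\text{for all }i\in I.\tag{6.1}$$
If $n_j\neq0$ for some $j\neq i$, this follows from $n_j\geqslant m_j$ and $\theta_i\leqslant1/m_i$. Otherwise the monomial is a power of $t_i$. Since $t_i^{m_i}$ cancels in $G$, we then have $m_i\geqslant2$ and $n_i\geqslant m_i+1$. The right side equals $n_i/(m_i+1)\geqslant1$.

Let $\mu_G$ be the motivic function on $I$-tuples of effective divisors defined by $\prod_{p\in C}G$. Summing (6.1) over the points of a tuple shows that, in multidegree $\mathbf e$, it is a combination of varieties of dimension at most
$$|\mathbf e/\mathbf m|-\max_i\theta_ie_i.\tag{6.2}$$

### 6.2. The asymptotic formula

Let $\mathcal P_d\subset\prod_i\mathbf{Pic}^{d_i}_C$ be the subscheme defined by the linear relations between the $\mathcal D_i$. It is isomorphic to $(\mathbf{Pic}^0_C)^\rho$.

Let $\mathbf e\in\mathbf N^I$ satisfy $e_i\equiv d_i\bmod m_i$ for all $i$; we abbreviate this to $\mathbf e\equiv d$. Put $f_i=(d_i-e_i)/m_i$, and define
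$$\mathcal R_{d,\mathbf e}=\Big\{(E_i,M_i)_i\in\prod_i\mathbf{Div}_C^{e_i}\times\mathbf{Pic}_C^{f_i}\ :\ \big(M_i^{m_i}(E_i)\big)_i\in\mathcal P_d\Big\}.$$
Multiplication by $m_i$ on the Jacobian is finite and surjective. So the fibres of $\mathcal R_{d,\mathbf e}$ over $(E_i)_i$ have dimension $g\rho$. By (6.2), the series
$$\tau(d)=\Big(\frac{\mathbf L^{1-g}}{\mathbf L-1}\Big)^{\rho}\sum_{\mathbf e\equiv d}\mathbf L^{-|\mathbf e/\mathbf m|}\int_{\mathcal R_{d,\mathbf e}}\mu_G\tag{6.3}$$
converges, the term of index $\mathbf e$ having dimension at most $-\max_i\theta_ie_i$. Tensoring the $M_i$ with powers of $\mathcal O(D_1)$ shows that $\tau(d)$ depends only on the residues $d_i\bmod m_i$.

*Proof of Theorem 2(1).* We use Cox's description of the functor of points ([Cox]; see [Fai2, §6]). It shows that $\mathbf{Camp}^d$ is piecewise a $\mathbf G_m^n$-torsor over the set of tuples of divisors with class in $\mathcal P_d$ and admissible multiplicity vectors.

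By §1.3, the indicator function of admissibility is the convolution of $\mu_G$ with the indicator function of the tuples $(m_iF_i)_i$, with $F_i$ effective. Since $C$ has a divisor of degree one, the Abel–Jacobi map is piecewise the projectivisation of a vector bundle. Summing over $F_i\in|M_i|$ gives
$$[\mathbf{Camp}^d]=(\mathbf L-1)^{-\rho}\sum_{\mathbf e\equiv d}\int_{\mathcal R_{d,\mathbf e}}\mu_G\prod_i\big(\mathbf L^{h^0(M_i)}-1\big).$$
Replacing each factor by $\mathbf L^{f_i+1-g}$ gives $\mathbf L^{\nu(d)}\tau(d)$. We bound the error term by term.

If $e_i>d_i$ for some $i$, the original term vanishes. The corresponding term of $\tau(d)$ has dimension at most $-\theta_id_i$.

Otherwise all $f_i\geqslant0$. Both $\mathbf L^{h^0(M_i)}-1$ and $\mathbf L^{f_i+1-g}$ have dimension at most $f_i+1$. By Riemann–Roch, their difference has dimension at most $g$. So the difference of the two products is a sum, over $i$, of terms of dimension at most $\sum_{j\neq i}f_j+O(1)$. After normalisation, (6.2) bounds the dimension of the $i$-th contribution by
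$$-\theta_ie_i-\frac{d_i-e_i}{m_i}+O(1)\leqslant-\theta_id_i+O(1).\qquad∎$$

### 6.3. Dependence on the residue class

*Proof of Theorem 2(2).* In (6.3), the terms with $\mathbf e\neq0$ have negative dimension. The term $\mathbf e=0$ occurs exactly when $m_i\mid d_i$ for all $i$. It then has dimension exactly zero, by §1.1(c). This proves the first assertion.

If all $m_i=1$, then $\tau$ is constant. Suppose instead that some $m_i\geqslant2$. The divisors indexed by the complement of a maximal cone form a basis of $\operatorname{Pic}(X)$, and we may choose a maximal cone not containing $i$. So there is a class $d'$ with $d'_i=1$.

Choose a class $\delta$ with every $\delta_j$ positive and divisible by $m_j$. Along the sequences $N\delta$ and $d'+N\delta$, the normalised classes tend to $\tau(0)$ and $\tau(d')$. These have different dimensions. ∎

**Remark 6.1.** Suppose $g=0$. Dropping the condition $\mathbf e\equiv d$ from (6.3) turns the sum into the Euler product of $G$ at $t_i=\mathbf L^{-1/m_i}$, which is the product used in [Fai2]. The congruence is present in the last sum of the proof given there, but it is lost in passing to the limit. In positive genus, (6.3) also records the roots $M_i$.

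### 6.4. Optimality of the error term

*Proof of Theorem 2(3).* Take $C=X=\mathbf P^1$, with multiplicities $m$ at $0$ and $1$ at $\infty$. Then $\nu(d)=d+d/m+1$ and $\ell(d)=d/m$. Both theorems bound the dimension of the error by $-d/(m(m+1))+O(1)$.

Piecewise, a Campana curve of degree $d>0$ is given by a divisor with all multiplicities at least $m$, and a section of $\mathcal O(d)$ that vanishes nowhere on its support. Evaluation on this support is surjective. Hence $[\mathbf{Camp}^d]=\mathbf L^{d+1}b_d$, where
$$\sum_db_dt^d=\prod_{p\in\mathbf P^1}\Big(1+(1-\mathbf L^{-1})\frac{t^m}{1-t}\Big).$$
Multiply by $\prod_p(1-t^m)=(1-t^m)(1-\mathbf Lt^m)$. We find that
$$b_d-(1+\mathbf L)b_{d-m}+\mathbf Lb_{d-2m}\tag{6.4}$$
is the coefficient of $t^d$ in
$$\prod_{p\in\mathbf P^1}\Big(1-\mathbf L^{-1}t^m+(1-\mathbf L^{-1})(t^{m+1}+\dots+t^{2m-1})\Big).$$

Let $d=(m+1)j$. The partition of $d$ into $j$ parts equal to $m+1$ contributes in dimension exactly $j$. Any other partition has fewer than $j$ parts larger than $m$, and parts equal to $m$ do not increase the dimension. So (6.4) has dimension exactly $d/(m+1)$.

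Now write $b_d\mathbf L^{-d/m}=\tau(d)+\varepsilon_d$. Since $\tau$ has period $m$, its contribution to (6.4) vanishes. Therefore
$$\dim\big(\varepsilon_d-(1+\mathbf L^{-1})\varepsilon_{d-m}+\mathbf L^{-1}\varepsilon_{d-2m}\big)=-\frac{d}{m(m+1)} .$$
For every large multiple $d$ of $m+1$, one of these three error terms thus has dimension at least $-d/(m(m+1))$. ∎

## References

- [AV] D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).
- [BFG] C. Bernert, L. Faisant, J. Glas, *Motivic counting of curves on split quintic del Pezzo surfaces*, arXiv:2603.27668.
- [Beu] F. Beukers, *The Diophantine equation $Ax^p+By^q=Cz^r$*, Duke Math. J. 91 (1998).
- [Bil] M. Bilu, *Motivic Euler products and motivic height zeta functions*, Mem. Amer. Math. Soc. 282 (2023).
- [BF] M. Bilu, L. Faisant, *A motivic Poisson formula for split algebraic tori with an application to motivic height zeta functions*, arXiv:2604.03162.
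- [BH] M. Bilu, S. Howe, *Motivic Euler products in motivic statistics*, Algebra Number Theory 15 (2021).
- [Bou] D. Bourqui, *Produit eulérien motivique et courbes rationnelles sur les variétés toriques*, Compos. Math. 145 (2009).
- [BV] G. Bresciani, A. Vistoli, *An arithmetic valuative criterion for proper maps of tame algebraic stacks*, Manuscripta Math. 173 (2024).
- [BVV] T. D. Browning, K. Van Valckenborgh, *Sums of three squareful numbers*, Exp. Math. 21 (2012).
- [Cam] F. Campana, *Orbifoldes géométriques spéciales et classification biméromorphe des variétés kählériennes compactes*, J. Inst. Math. Jussieu 10 (2011).
- [CNS] A. Chambert-Loir, J. Nicaise, J. Sebag, *Motivic integration*, Progr. Math. 325 (2018).
- [CLT] Q. Chen, B. Lehmann, S. Tanimoto, *Manin's conjecture for semi-integral curves and $\mathbb A^1$-connectedness*, arXiv:2605.19898.
- [CCK] D. Cheong, I. Ciocan-Fontanine, B. Kim, *Orbifold quasimap theory*, Math. Ann. 363 (2015).
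- [CLTT] D. Chow, D. Loughran, R. Takloo-Bighash, S. Tanimoto, *Campana points on wonderful compactifications*, preprint (2024).
- [Cox] D. Cox, *The functor of a smooth toric variety*, Tôhoku Math. J. 47 (1995).
- [DY] R. Darda, T. Yasuda, *The Batyrev–Manin conjecture for DM stacks*, J. Eur. Math. Soc., online first (2024).
- [Eke] T. Ekedahl, *The Grothendieck group of algebraic stacks*, arXiv:0903.3143.
- [Fai1] L. Faisant, *Motivic distribution of rational curves and twisted products of toric varieties*, Algebra Number Theory 19 (2025).
- [Fai2] L. Faisant, *Motivic counting of rational curves with tangency conditions via universal torsors*, arXiv:2502.11704, version of February 2025.
- [GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).
- [HR] J. Hall, D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019).
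- [HB] D. R. Heath-Brown, *Counting square-full solutions to $x+y=z$*, arXiv:2601.07817.
- [KR] S. Kebekus, E. Rousseau, *$\mathcal C$-pairs and their morphisms*, preprint (2024).
- [Kol] J. Kollár, *Rational curves on algebraic varieties*, Springer (1996).
- [Kre] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).
- [PS] M. Pieropan, D. Schindler, *Hyperbola method on toric varieties*, J. Éc. polytech. Math. 11 (2024).
- [PSTV] M. Pieropan, A. Smeets, S. Tanimoto, A. Várilly-Alvarado, *Campana points of bounded height on vector group compactifications*, Proc. Lond. Math. Soc. 123 (2021).
- [Shu] A. Shute, *Sums of four squareful numbers*, arXiv:2104.06966.
- [SS] A. Shute, S. Streeter, *Semi-integral points of bounded height on toric varieties*, preprint (2024).
- [VW] R. Vakil, M. M. Wood, *Discriminants in the Grothendieck ring*, Duke Math. J. 164 (2015).
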